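# The sharp range for the bilinear maximal function over antipodal and rotated points of a sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Lebesgue exponents for which
$$\sup_{t>0}\int_{S^{d-1}}|f(x+ty)\,g(x-ty)|\,d\sigma(y)$$
is bounded, in every dimension $d\ge2$. In the plane we do the same when $-y$ is replaced by any nontrivial rotation of $y$. This answers a question left open by Bhojak, Choudhary, Shrivastava and Shuin, and gives the sharp range for the planar maximal triangle operator.

## 1. Introduction

Let $\sigma$ be normalized surface measure on $S^{d-1}$. Throughout, either $d=2$ and $\Theta$ is the rotation by an angle $\theta\in(0,2\pi)$, or $d\ge3$ and $\Theta=-I$. Define
$$\mathcal A_t(f,g)(x)=\int f(x+ty)\,g(x+t\Theta y)\,d\sigma(y),\qquad \mathcal M(f,g)=\sup_{t>0}\mathcal A_t(|f|,|g|).$$
For $\Theta=-I$, this is the spherical analogue of the bilinear maximal function of Calderón and Lacey [L]. The planar triangle average is the mean of the cases $\theta=\pi/3$ and $\theta=5\pi/3$. By scaling, a bound $\mathcal M:L^{p_1}\times L^{p_2}\to L^p$ requires $1/p=1/p_1+1/p_2$.

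**Previous results.** Greenleaf, Iosevich, Krause and Liu [GIKL] found the sharp Banach range for the planar averages at a fixed radius. For the maximal operator, Hölder's inequality and the theorems of Stein [St] and Bourgain [B] give boundedness when $p>d/(d-1)$. This was observed for triangle averages by Palsson and Sovine [PS], and for planar rotations in [BCSS].

In the plane, [BCSS] shows that restricted weak type fails if $\min(p_1,p_2)\le2$. It leaves open the whole remaining range $p_1,p_2>2$, $1<p\le2$. The maximal estimates for triangles in [CLM] and [IPP] require nondegenerate triangles and $d\ge4$. To my knowledge, no bound for $\mathcal M$ with $p\le d/(d-1)$ was known in any dimension.

We give the complete answer.

**Theorem 1.** *Let $1\le p_1,p_2\le\infty$ and $1/p=1/p_1+1/p_2$. Then $\mathcal M$ is bounded from $L^{p_1}(\mathbb R^d)\times L^{p_2}(\mathbb R^d)$ to $L^p(\mathbb R^d)$ if and only if*
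$$\frac d{p_1}+\frac1{p_2}<d-1,\qquad \frac1{p_1}+\frac d{p_2}<d-1,\qquad \frac1{p_1}+\frac1{p_2}<1. \tag{1}$$

For $d=2,3$, the third condition follows from the first two. In the $(1/p_1,1/p_2)$-plane, the region has vertices $(0,0)$, $(\frac{d-1}d,0)$, $(0,\frac{d-1}d)$ and the new vertices in the table. The last two columns concern $L^r\times L^r\to L^{r/2}$.

| Dimension | New vertices | Known range | Sharp range |
|---|---|---|---|
| $d=2$ | $(\frac13,\frac13)$ | $r>4$ | $r>3$ |
| $d=3$ | $(\frac12,\frac12)$ | $r>3$ | $r>2$ |
| $d\ge4$ | $(\frac{d-2}{d-1},\frac1{d-1})$, $(\frac1{d-1},\frac{d-2}{d-1})$ | $r>\frac{2d}{d-1}$ | $r>2$ |

By the usual density argument, $\mathcal A_t(f,g)\to fg$ almost everywhere as $t\to0$ in the range (1). We do not study weak-type estimates on the boundary, or nondegenerate triangles in dimensions $d\ge3$.

**Method.** When $\Theta=-I$, the functions $f=g=e^{i\lambda|\cdot|^2}$ give $|\mathcal A_t(f,g)|=1$ for all $\lambda$. There is therefore no decay in frequency to interpolate with, and we work with level sets instead.

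In the plane, we show that few circles can meet two small sets heavily along two disjoint arcs. For $d\ge3$, we identify $\mathcal A_t$ with a convolution of measures on a paraboloid and apply bilinear restriction theory. To reach the vertices, this is combined with a Hausdorff content decomposition when $d\ge4$, and with a selection of scales when $d=3$.

## 2. Tools and the local estimate

All sets and functions are Borel. We write $\mathcal M(E,F)$ for $\mathcal M(1_E,1_F)$, and similarly for the other bilinear operators. The subscript "loc" denotes the supremum of the absolute value over $1\le t\le2$. For $\chi\in C^\infty(S^{d-1})$, put
$$A_t^\chi f(x)=\int f(x+ty)\chi(y)\,d\sigma(y),\qquad A_t=A_t^1.$$

Let $P_j$ have Fourier multiplier $\varphi(2^{-j}\xi)$, where $\varphi\in C_c^\infty$ is real, radial and equal to $1$ near $0$. Put $\Delta_0=P_0$ and $\Delta_j=P_j-P_{j-1}$ for $j\ge1$. Let $\mathbb E_\rho$ denote averaging over the dyadic cubes of side $\rho$, and let $\ell(Q)$ be the side length of $Q$.

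We use three known results.

**(A) Spherical maximal estimates** [St, B, MSS]. The operator $\sup_{t>0}|A_tf|$ is bounded on $L^r$ for $r>d/(d-1)$. In particular, changing inputs on null sets changes our maximal functions only on null sets. Moreover,
$$\|A^\chi_{\rm loc}\Delta_jf\|_q\lesssim_\chi 2^{-\eta j}\|\Delta_jf\|_q. \tag{2}$$
Here $q=2$ and $\eta=(d-2)/2$ if $d\ge3$. If $d=2$, then $q=4$ and $\eta$ is some positive number.

**(B) Generalized Radon transforms** (Hörmander; see [So, Chapter 6]). Let $\Phi$ be smooth and real on $\mathbb R^2\times\mathbb R^2$, and let $a\in C_c^\infty$. Suppose that
$$\det\begin{pmatrix}0&\Phi_x\\ \Phi_v&\Phi_{xv}\end{pmatrix}\ne0\quad\text{on }\{\Phi=0\}\cap\operatorname{supp}a.$$
Then $g\mapsto\int g(v)a(x,v)\delta(\Phi(x,v))\,dv$ maps $H^{-1/2}$ to $L^2$.

**(C) Bilinear restriction.** Put $\mathcal Ef(\lambda,\xi)=\int e^{i(\xi\cdot u+\lambda|u|^2)}f(u)\,du$. Let $1\le r\le2$ and $1/r<(d+1)/4$. Suppose that $f$ is supported in $B(0,\rho)$, with $\rho$ at most a small constant, and that $g$ is supported in $\{1\le|v|\le5\}$. Then
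$$\|\mathcal Ef\,\mathcal Eg\|_{L^r_\lambda L^2_\xi}\lesssim\rho^{\frac{d+1}2-\frac2r}\|f\|_2\|g\|_2.$$
This is Candy's theorem [C, Theorem 1.2], which extends Tao's [T2]. It is applied with both phases equal to $|\cdot|^2$, after splitting $g$ into boundedly many pieces with small supports.

We also record a consequence of cancellation. If $\mathbb E_\rho b=0$ and $\rho\le1$, then
$$\|P_jb\|_q\lesssim2^j\rho\|b\|_q,\qquad \|A_{\rm loc}b\|_q\lesssim\rho^{\eta'}\|b\|_q, \tag{3}$$
where $\eta'=\min(\eta,1)/2$. For the first bound, subtract from the kernel of $P_j$ its value at the centre of each cube. For the second, split $b$ at frequency $\rho^{-1/2}$ and use (A).

Set
$$(\nu,\gamma)=(3,1)\ \text{ if }d=2,\qquad(\nu,\gamma)=\Big(\frac{d-1}{d-2},\frac1{d-2}\Big)\ \text{ if }d\ge3.$$

**Proposition 2.** *Let $E,F\subset Q_0=[-3,4)^d$. For $\varepsilon>0$, $N\ge1$ and $0<\kappa<1$,*
$$|\{\mathcal M_{\rm loc}(E,F)>\kappa\}|\lesssim_{\varepsilon,N}\kappa^{-\varepsilon}\big(\kappa^{-\nu}|F|^\gamma+\kappa^{-1}\big)|E|+\kappa^N.$$

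This is proved in Sections 3–6. The level set lies in a fixed bounded set, so we may assume there that $\kappa$ is small.

## 3. The local estimate in the plane

The next lemma is a form of the energy estimate across a light cone, a tool used for bilinear restriction in [T1].

**Lemma 3.** *Let $\chi,\chi'\in C^\infty(S^1)$ have disjoint supports. For $0\le i\le j$,*
$$\int\sup_{1\le t\le2}|A_t^\chi\Delta_if|\,|A_t^{\chi'}\Delta_jg|^2\,dx\lesssim\|f\|_1\|g\|_2^2.$$

*Proof.* We first prove
$$\int_1^2\!\!\int|A_t^\chi f|\,|A_t^{\chi'}g|^2\,dx\,dt\lesssim\|f\|_1\|g\|_{H^{-1/2}}^2. \tag{4}$$
The left side is at most
$$\int|f(u)|\Big(\int_1^2\!\!\int|\chi(y)|\,|A_t^{\chi'}g(u-ty)|^2\,d\sigma(y)\,dt\Big)du.$$
By translation invariance, it suffices to bound the inner integral for $u=0$.

Choose $\psi\in C_c^\infty(\mathbb R^2\setminus\{0\})$ equal to $1$ on $\{-ty:y\in\operatorname{supp}\chi,\ 1\le t\le2\}$, such that $-x/|x|\notin\operatorname{supp}\chi'$ for $x\in\operatorname{supp}\psi$. In the variable $x=-ty$, the inner integral is at most a constant times $\|Tg\|_2^2$, where
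$$Tg(x)=\psi(x)A^{\chi'}_{|x|}g(x).$$

The operator $T$ has the form in (B), with $\Phi(x,v)=|v|^2-2x\cdot v$. On $\{\Phi=0\}$, the determinant equals $-8v\cdot(v-x)=-4|v|^2$. On the support of the kernel, $v=x+|x|y'$ with $y'\in\operatorname{supp}\chi'$, so $v\ne0$. Thus (B) gives (4).

Now put $U=A_t^\chi\Delta_if$ and $V=A_t^{\chi'}\Delta_jg$. Since $i\le j$, the fundamental theorem of calculus gives
$$\sup_{1\le t\le2}|UV^2|\lesssim2^j\int_1^2\big(|U|+2^{-i}|\partial_tU|\big)\big(|V|+2^{-j}|\partial_tV|\big)^2dt.$$
We have $\partial_tA_t^\chi=\sum_lA_t^{y_l\chi}\partial_l$, and likewise for $\chi'$. So (4) applies to every term and supplies the factor $2^{-j}\|f\|_1\|g\|_2^2$. ∎

*Proof of Proposition 2 for $d=2$.* Take a finite smooth nonnegative partition of unity on $S^1$, so fine that each member $\chi$ has support disjoint from that of $\chi'=\chi\circ\Theta^{-1}$. If $\mathcal A_t(E,F)(x)>\kappa$, then for some member $\chi$,
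$$A_t^\chi1_E(x)>c\kappa\quad\text{and}\quad A_t^{\chi'}1_F(x)>c\kappa.$$

Take an integer $J\approx C_N\log(1/\kappa)$, with $C_N$ large. By (2), outside a set of measure $O(\kappa^N)$, the frequencies above $2^J$ contribute at most $c\kappa/2$ to either average, for all $t\in[1,2]$. At each remaining point of the level set, there are therefore $t\in[1,2]$ and $0\le i,j\le J$ with
$$|A_t^\chi\Delta_i1_E(x)|\gtrsim\kappa/J,\qquad|A_t^{\chi'}\Delta_j1_F(x)|\gtrsim\kappa/J.$$
Apply Lemma 3, interchanging the two sets if $i>j$. In either case its right side is $|E||F|$. Summing over $i,j$ gives
$$|\{\mathcal M_{\rm loc}(E,F)>\kappa\}|\lesssim J^5\kappa^{-3}|E||F|+\kappa^N.\qquad∎$$

## 4. Lifting to the paraboloid

In Sections 4–6, $\Theta=-I$. The convolution identity below is familiar from work on sharp Strichartz inequalities, such as [F].

**Lemma 4.**

(i) *If $d\ge4$ and $f$ is supported in a cube of side $\rho\le1$, then*
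$$\|\mathcal M_{\rm loc}(f,g)\|_2\lesssim\rho^{(d-3)/2}\|f\|_2\|g\|_2.$$

(ii) *If $d=3$, $f$ is supported in $3Q_0$, and $f,g$ are constant on dyadic cubes of side $\delta\le1$, then for every $\varepsilon>0$,*
$$\|\mathcal M_{\rm loc}(f,g)\|_2\lesssim_\varepsilon\delta^{-\varepsilon}\|f\|_2\|g\|_2.$$

*Proof.* First let $f,g\ge0$ be smooth and supported as in (C). Put
$$H(x,s)=s^{(d-2)/2}\mathcal A_{\sqrt s}(f,g)(x)\quad(s>0),$$
and extend $H$ by zero. It is smooth and compactly supported, because the supports of $f$ and $g$ are separated.

Write $f_\lambda=e^{i\lambda|\cdot|^2}f$, and similarly $g_\lambda$. Polar coordinates and the parallelogram law give
$$\int H(x,s)e^{2i\lambda s}ds=c_d\int_{\mathbb R^d}f(x+y)g(x-y)e^{2i\lambda|y|^2}dy=c_de^{-2i\lambda|x|^2}(f_\lambda*g_\lambda)(2x).$$
By Plancherel, the $L^2_x$ norm of this expression is a constant multiple of
$$W(\lambda)=\|\mathcal Ef(\lambda,\cdot)\,\mathcal Eg(\lambda,\cdot)\|_2.$$

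(i) Fourier inversion in $s$ and Minkowski's inequality give $\|\sup_sH\|_2\lesssim\|W\|_1$. Since $d\ge4$, (C) applies with $r=1$ and gives the stated bound.

To obtain the support conditions in general, split $f$ into boundedly many pieces and translate. If $x+ty$ is close to $0$ and $1\le t\le2$, then $3/2\le|x-ty|\le9/2$, so $g$ may be cut off accordingly. Smoothness is removed by monotone convergence. Indeed, a nonnegative $L^2$ function has lower semicontinuous majorants with nearly the same norm, and these are increasing limits of smooth functions.

(ii) Choose smooth $\tilde f\ge0$, supported in a fixed bounded set, with $\|\tilde f\|_2\lesssim\|f\|_2$ and $\tilde f(u)\ge|f(u')|$ whenever $|u-u'|\le\delta$. Choose a smooth majorant $\tilde g$ with the corresponding two inequalities. Then
$$\mathcal M_{\rm loc}(f,g)(x)\lesssim\sup_{s_0}\ \delta^{-1}\int_1^4e^{-(s-s_0)^2/\delta^2}\mathcal A_{\sqrt s}(\tilde f,\tilde g)(x)\,ds.$$
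Localize $\tilde f,\tilde g$ as in (i). For each piece, bound the right side by the supremum of the Gaussian convolution of $H\ge0$. The $L^2$ norm of this supremum is at most a constant times
$$\int e^{-\delta^2\lambda^2}W(\lambda)\,d\lambda\lesssim\delta^{-(1-1/r)}\|W\|_r.$$
Apply (C) with $r>1$ close to $1$. ∎

## 5. The local estimate for $d\ge4$

**Lemma 5.** *Let $0<m\le1$. Suppose that $|G\cap Q|\lesssim m\,\ell(Q)^2$ for all dyadic cubes with $\ell(Q)\le1$. Then*
$$\|A_{\rm loc}1_G\|_2^2\lesssim m\log^2(2/m)\,|G|.$$

*Proof.* We have $\|\Delta_j1_G\|_1\lesssim|G|$ and $\|\Delta_j1_G\|_\infty\lesssim\min(1,m2^{(d-2)j})$. By (2),
$$\|A_{\rm loc}1_G\|_2\lesssim|G|^{1/2}\sum_{j\ge0}\min(2^{-(d-2)j},m)^{1/2}\lesssim|G|^{1/2}m^{1/2}\log(2/m).\qquad∎$$

*Proof of Proposition 2 for $d\ge4$.* Put $L=\log(1/\kappa)$ and fix $m\in[\kappa,1]$.

**Step 1: decomposing $E$.** Among the finitely many families of dyadic cubes in $Q_0$ with sides in $[\kappa,1]$, choose a family $\mathcal Q$ minimizing
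$$\Big|E\setminus\bigcup_{Q\in\mathcal Q}Q\Big|+m\sum_{Q\in\mathcal Q}\ell(Q)^2.$$
Let $G=E\setminus\bigcup_{Q\in\mathcal Q}Q$. For every dyadic $Q'$ with $\ell(Q')\le1$,
$$\sum_{Q\in\mathcal Q}\ell(Q)^2\le\frac{|E|}m,\qquad|G\cap Q'|\le m\,\ell(Q')^2,\qquad\sum_{Q\in\mathcal Q,\ Q\subset Q'}\ell(Q)^2\le\ell(Q')^2. \tag{5}$$
These follow, respectively, by comparing with the empty family, by adding $Q'$, and by replacing the cubes inside $Q'$ with $Q'$. The last two inequalities are trivial when $\ell(Q')<\kappa$ or $Q'\not\subset Q_0$. Lemma 5 now gives
$$|\{A_{\rm loc}1_G>\kappa/2\}|\lesssim L^2m\kappa^{-2}|E|. \tag{6}$$

**Step 2: most spheres meet few cubes.** Let $\mathcal Q_\rho$ consist of the cubes of $\mathcal Q$ with side $\rho$. There are $O(L)$ possible values of $\rho$. The set $G_\rho=\bigcup_{Q\in\mathcal Q_\rho}3Q$ satisfies
$$|G_\rho|\lesssim\rho^{d-2}|E|/m,\qquad|G_\rho\cap Q'|\lesssim\rho^{d-2}\ell(Q')^2.$$
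Both bounds follow from (5), except that the second is trivial when $\ell(Q')<\rho$.

Let $k_\rho(x)$ be the largest number of cubes in $\mathcal Q_\rho$ met by a sphere with centre $x$ and radius in $[1,2]$. A sphere meeting $Q$ has measure $\gtrsim\rho^{d-1}$ inside $3Q$, and these enlarged cubes have bounded overlap. Hence $k_\rho\lesssim\rho^{1-d}A_{\rm loc}1_{G_\rho}$. By Lemma 5,
$$\|k_\rho\|_2^2\lesssim L^2\frac{|E|}{m\rho^2}.$$
With $K_\rho=\kappa/(m\rho)$, we obtain
$$|\{k_\rho>K_\rho\}|\lesssim L^2m\kappa^{-2}|E|. \tag{7}$$

**Step 3: the remaining spheres.** Let $x$ lie outside all the sets in (6) and (7). Then $k_\rho(x)=0$ for $\rho>\kappa/m$, since $K_\rho<1$. By Cauchy–Schwarz,
$$\mathcal M_{\rm loc}(E,F)(x)\le\frac\kappa2+\sum_{\rho\le\kappa/m}\Big(K_\rho\sum_{Q\in\mathcal Q_\rho}\mathcal M_{\rm loc}(E\cap Q,F)(x)^2\Big)^{1/2}.$$
By Lemma 4(i), the squared $L^2$ norm of each summand is at most a constant times
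$$K_\rho\rho^{d-3}|E||F|\le(\kappa/m)^{d-3}|E||F|,$$
where we used $d\ge4$. Therefore
$$|\{\mathcal M_{\rm loc}(E,F)>\kappa\}|\lesssim L^3\kappa^{-2}|E|\big(m+(\kappa/m)^{d-3}|F|\big).$$
Choose $m=\max\{\kappa,(\kappa^{d-3}|F|)^{1/(d-2)}\}$, which is at most $1$ for small $\kappa$. The right side is then $\lesssim L^3(\kappa^{-1}+\kappa^{-\nu}|F|^\gamma)|E|$. ∎

## 6. The local estimate for $d=3$

Lemma 4(ii) has the right exponents, but its loss depends on the smallest scale of the functions. We must replace that scale by a power of $\kappa$.

Let $C_\rho f(x,t,y)$ be the average of $f(x+ty')$ over the cap $\{y'\in S^2:|y'-y|\le\rho\}$. Define
$$\mathcal N_\rho f(x)=\sup_{1\le t\le2}\int|C_\rho f(x,t,y)|\,d\sigma(y).$$
Averaging over caps preserves the integral on $S^2$. Thus $\mathcal N_\rho f\le A_{\rm loc}|f|$, and $\mathcal N_\rho$ is bounded on $L^2$ uniformly in $\rho$.

**Lemma 6.** *If $\rho,\tau\le1$ are dyadic and $\mathbb E_{\rho\tau}b=0$, then*
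$$\|\mathcal N_\rho b\|_2\lesssim\tau^{1/4}\log\frac2{\rho\tau}\,\|b\|_2.$$

*Proof.* We claim that for $j\ge1$ and $R=2^j\ge1/\rho$,
$$\|\mathcal N_\rho\Delta_jf\|_2\lesssim j(R\rho)^{-1/2}\|f\|_2. \tag{8}$$
Granting this, choose $2^i\ge1/\rho$ comparable to $\rho^{-1}\tau^{-1/2}$. By (3), $P_ib$ contributes $O(\tau^{1/2}\|b\|_2)$. Summing (8) over $j>i$ proves the lemma.

To prove (8), we use twice the inequality
$$\sup_{[1,2]}|\phi|^2\le\|\phi\|_{L^2[1,2]}^2+2\|\phi\|_{L^2[1,2]}\|\phi'\|_{L^2[1,2]}. \tag{9}$$

Set
$$D(u,t,y)=C_\rho\Delta_jf(u-ty,t,y),\qquad h(u,y)=\sup_{1\le t\le2}|D(u,t,y)|.$$
The function $D(\cdot,t,y)$ is obtained from $\Delta_jf$ by the multiplier $\mu_y(t\xi)$, where $\mu_y(\xi)$ is the cap average of $e^{i\xi\cdot(y'-y)}$.

Writing the sphere locally as a graph and applying Plancherel on parallel planes gives the standard bound
$$\int_{|\xi|\le CR}|\widehat{\phi\,d\sigma}|^2\,d\xi\lesssim R\|\phi\|_{L^2(\sigma)}^2.$$
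Consequently, $\int_{|\xi|\le CR}|\mu_y|^2\lesssim R\rho^{-2}$ and $\int_{|\xi|\le CR}|\nabla\mu_y|^2\lesssim R$. Also $\mu_{Oy}(O\xi)=\mu_y(\xi)$ for every rotation $O$. Polar coordinates therefore give, for $|\xi|\approx R$,
$$\int_1^2\!\!\int|\mu_y(t\xi)|^2d\sigma(y)\,dt\lesssim(R\rho)^{-2},\qquad\int_1^2\!\!\int|\partial_t\mu_y(t\xi)|^2d\sigma(y)\,dt\lesssim1.$$
By Plancherel and (9),
$$\|h\|_{L^2(\mathbb R^3\times S^2)}\lesssim(R\rho)^{-1/2}\|f\|_2. \tag{10}$$

Let $w_R(u)=R^3(1+|Ru|^2)^{-2}$, whose Fourier transform is $ce^{-|\xi|/R}$. Since $D(\cdot,t,y)$ has frequencies $O(R)$, we have $h(\cdot,y)\lesssim w_R*h(\cdot,y)$. Hence
$$\mathcal N_\rho\Delta_jf(x)\lesssim\sup_{1\le t\le2}Z(x,t),\qquad Z(x,t)=\int(w_R*h(\cdot,y))(x+ty)\,d\sigma(y).$$
The spatial Fourier transform of $Z$ is
$$ce^{-|\xi|/R}\int\hat h(\xi,y)e^{it\xi\cdot y}\,d\sigma(y).$$

On $S^2$, the variable $\xi\cdot y$ is uniformly distributed in $[-|\xi|,|\xi|]$. Plancherel in $t$ and Cauchy–Schwarz thus give
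$$\int_{\mathbb R}\Big|\int\phi(y)e^{it\xi\cdot y}d\sigma(y)\Big|^2dt\lesssim|\xi|^{-1}\|\phi\|_{L^2(\sigma)}^2.$$
With norms on $\mathbb R^3\times[1,2]$, it follows that
$$2^{l/2}\|\Delta_lZ\|_2+2^{-l/2}\|\partial_t\Delta_lZ\|_2\lesssim e^{-c2^l/R}\|h\|_2.$$
The case $l=0$ is immediate from Cauchy–Schwarz. Applying (9) and summing over $l$ gives $\|\sup_tZ\|_2\lesssim j\|h\|_2$. Together with (10), this proves (8). ∎

*Proof of Proposition 2 for $d=3$.* Assume $\varepsilon\le1$. Put $N_1=N+5$ and fix an integer $n_0>2N_1/\varepsilon$. Choose a dyadic $\tau\approx\kappa^{3(N+2)}$ and let $\rho_n=\tau^n$. Define
$$a_n=\max\big(\kappa^{N_1}1_{Q_0},\ \mathbb E_{\rho_0}1_E,\dots,\mathbb E_{\rho_n}1_E\big),\qquad E_n=E\cap\{a_{n+1}\le\kappa^{-\varepsilon}a_n\}.$$
Define $b_n$ and $F_n$ in the same way from $F$.

On $Q_0$, the sequence $a_n$ is nondecreasing and lies in $[\kappa^{N_1},1]$. So each point of $E$ fails to lie in $E_n$ for at most $N_1/\varepsilon$ values of $n$. The same holds for $F$. Thus $E\times F\subset\bigcup_{n=0}^{n_0}E_n\times F_n$, and
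$$\mathcal M_{\rm loc}(E,F)\le\sum_{n=0}^{n_0}\mathcal M_{\rm loc}(E_n,F_n). \tag{11}$$

Fix $n\le n_0$ and write $\rho=\rho_n$. The condition $a_{n+1}\le\kappa^{-\varepsilon}a_n$ is constant on dyadic cubes of side $\rho\tau$. Therefore $\mathbb E_{\rho\tau}1_{E_n}\le\kappa^{-\varepsilon}a_n$.

Let $\phi=1_{E_n}-\mathbb E_{\rho\tau}1_{E_n}$. On each dyadic cube $Q$ of side $\rho$, set $\tilde a=\max_{5Q}a_n$. Then $\|\phi\|_2\lesssim1$, $\|\tilde a\|_1\lesssim|E|+\kappa^{N_1}$, and
$$C_\rho1_{E_n}(x,t,y)\le\kappa^{-\varepsilon}\tilde a(x+ty)+|C_\rho\phi(x,t,y)|.$$
Define $\psi$ and $\tilde b$ likewise for $F_n$. Averaging over caps, we find for $1\le t\le2$ that
$$\begin{aligned}\mathcal A_t(E_n,F_n)(x)&\le\int\min\{C_\rho1_{E_n}(x,t,y),\,C_\rho1_{F_n}(x,t,-y)\}\,d\sigma(y)\\&\le\kappa^{-\varepsilon}\mathcal A_t(\tilde a^{1/2},\tilde b^{1/2})(x)+\mathcal N_\rho\phi(x)+\mathcal N_\rho\psi(x).\end{aligned}$$

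The scale $\rho$ is at least a power of $\kappa$ depending only on $\varepsilon$ and $N$. So Lemma 4(ii), with a sufficiently small exponent, loses only $O(\kappa^{-\varepsilon/2})$. Together with Lemma 6, this gives
$$\begin{aligned}\|\mathcal M_{\rm loc}(E_n,F_n)\|_2^2&\lesssim\kappa^{-3\varepsilon}(|E|+\kappa^{N_1})(|F|+\kappa^{N_1})+\tau^{1/3}\\&\lesssim\kappa^{-3\varepsilon}|E||F|+\kappa^{N+2}.\end{aligned}$$
Now use (11) and Chebyshev's inequality, and rename $\varepsilon$. ∎

## 7. Summing over all radii

**Proposition 7.** *For sets $E,F$ of finite measure, $0<\kappa<1$ and $\beta,\varepsilon>0$,*
$$|\{\mathcal M(E,F)>\kappa\}|\lesssim_\varepsilon\kappa^{-\varepsilon}\big(\kappa^{-\nu}\beta^\gamma+\kappa^{-1}\big)|E|+\frac{|F|}\beta.$$

*Proof.* Select the maximal dyadic cubes $Q$ with $|E\cap Q|>2^{-d-2}\kappa|Q|$. They satisfy $|E\cap Q|\le\kappa|Q|/4$, and they cover $E$ after we discard a null set.

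Let $E_m$ be the part of $E$ in selected cubes of side $2^m$, and put $b_m=1_{E_m}-\mathbb E_{2^m}1_{E_m}$. Then
$$\sum_m\mathbb E_{2^m}1_{E_m}\le\kappa/4,\qquad\sum_m\|b_m\|_q^q\le2|E|.$$
Choose an integer $J\approx\log(2/\kappa)$ with $2^{-\eta'J}\le\kappa$, and set
$$\mathcal R=\sum_{n>J}\ \sup_{k\in\mathbb Z}\ \sup_{2^k\le t\le2^{k+1}}|A_tb_{k-n}|.$$
Bound the supremum over $k$ by an $\ell^q$ sum and apply (3) after rescaling. This gives $\|\mathcal R\|_q\lesssim\kappa|E|^{1/q}$.

Let $M$ be the Hardy–Littlewood maximal operator. The set
$$\Omega=\bigcup_{Q\text{ selected}}5Q\ \cup\ \{\mathcal R>\kappa/4\}\ \cup\ \{M1_F>\beta\}$$
has measure $\lesssim|E|/\kappa+|F|/\beta$.

Suppose $x\notin\Omega$ and $\mathcal A_t(E,F)(x)>\kappa$, where $2^k\le t<2^{k+1}$. The sphere of radius $t$ about $x$ misses every $E_m$ with $m>k$. The sets with $m<k-J$ contribute at most $\kappa/4+\mathcal R(x)\le\kappa/2$. Put $E^k=\bigcup_{k-J\le m\le k}E_m$, and let $I$ be the dyadic cube of side $2^k$ containing $x$. Then
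$$\mathcal A_t(E^k\cap7I,\,F\cap7I)(x)>\kappa/2.$$

Every cube $I$ arising in this way satisfies $|F\cap7I|\lesssim\beta|I|$. Also $E^k\cap7I$ is nonempty, so it contains $E\cap Q$ for a selected cube $Q$ of side at least $2^{k-J}$. For a suitable fixed $N$, this gives
$$|E^k\cap7I|\gtrsim\kappa2^{-dJ}|I|\gtrsim\kappa^N|I|.$$
The additive error in the rescaled Proposition 2 can therefore be absorbed. The points $x$ associated with $I$ have measure
$$\lesssim\kappa^{-\varepsilon}\big(\kappa^{-\nu}\beta^\gamma+\kappa^{-1}\big)|E^k\cap7I|.$$
Finally, $\sum_k\sum_{\ell(I)=2^k}|E^k\cap7I|\lesssim(J+1)|E|$. Absorb the logarithm by changing $\varepsilon$. ∎

*Proof of sufficiency in Theorem 1.* Put $\vartheta=1/(1+\gamma)$ and $p_0=\nu\vartheta$. Thus
$$(\vartheta,p_0)=(\tfrac12,\tfrac32)\ \text{ if }d=2,\qquad(\vartheta,p_0)=(\tfrac{d-2}{d-1},1)\ \text{ if }d\ge3.$$
If $0<|E|\le|F|$, take $\beta=(\kappa^\nu|F|/|E|)^\vartheta$ in Proposition 7. Since $p_0\ge1$, we obtain
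$$|\{\mathcal M(E,F)>\kappa\}|\lesssim\kappa^{-p_0-\varepsilon}|E|^\vartheta|F|^{1-\vartheta}. \tag{12}$$
Interchanging the inputs only replaces $\Theta$ by $\Theta^{-1}$. Because $\vartheta\ge1/2$, both (12) and its version with $E,F$ interchanged hold for all $E,F$.

Consider the pairs $(\alpha_1,\alpha_2)\in[0,1]^2$ for which
$$\kappa\,|\{\mathcal M(E,F)>\kappa\}|^{\alpha_1+\alpha_2}\lesssim|E|^{\alpha_1}|F|^{\alpha_2}\qquad(0<\kappa<1).$$
They form a convex set containing the origin. By (A), its closure contains $(\frac{d-1}d,0)$ and $(0,\frac{d-1}d)$. By (12), its closure contains $(\vartheta/p_0,(1-\vartheta)/p_0)$ and the reflected point. These are all the vertices of the region (1).

So $\mathcal M$ has restricted weak type throughout the interior of that region. The multilinear Marcinkiewicz theorem [GLLZ] turns restricted weak type at three noncollinear points, with the Hölder relation, into strong type inside their triangle. This proves the bound at every interior point for simple functions, and monotone convergence extends it to all inputs. The cases $p_1=\infty$ or $p_2=\infty$ follow from (A). ∎

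## 8. Necessity

### The first two conditions

Suppose $d/p_1+1/p_2\ge d-1$ and $p_1<\infty$. Fix large constants $C$ and $R_0$. For $z\in\mathbb Z^d$ with $R_0\le|z|\le R$, set
$$\omega_z=-z/|z|,\qquad n_z=\Theta\omega_z,\qquad v_z=(I-\Theta)z=z+|z|n_z,$$
and define the plate
$$\Pi_z=\{v:|v-v_z|\le C,\ |(v-v_z)\cdot n_z|\le C/|z|\}.$$
Here $I$ is the identity matrix. Since $I-\Theta$ is invertible, the plates have bounded overlap. Also $|\Pi_z|\approx1/|z|$. Take
$$f=1_{B(0,C)},\qquad g=\sum_z|z|^{(1-d)/p_2}1_{\Pi_z}.$$
Then $\|f\|_{p_1}\approx1$ and $\|g\|_{p_2}\lesssim(\log R)^{1/p_2}$.

For $x\in z+[0,1)^d$, choose $t=(v_z-x)\cdot n_z=|z|+O(1)$. If $|y-\omega_z|\le1/|z|$, then
$$x+ty=O(1),\qquad x+t\Theta y-v_z=O(1),$$
and
$$(x+t\Theta y-v_z)\cdot n_z=t(y\cdot\omega_z-1)=O(1/|z|).$$
Thus $x+ty\in B(0,C)$ and $x+t\Theta y\in\Pi_z$, provided $C$ is large enough. Our assumption on the exponents now gives
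$$\mathcal M(f,g)(x)\gtrsim|z|^{-(d-1)(1+1/p_2)}\ge|z|^{-d/p}.$$
Hence $\|\mathcal M(f,g)\|_p\gtrsim(\log R)^{1/p}$. Since $1/p>1/p_2$, letting $R\to\infty$ disproves boundedness.

The symmetric argument applies when the second condition fails and $p_2<\infty$. If the first condition fails with $p_1=\infty$, then the second fails with $p_2<\infty$, and vice versa. So both conditions are necessary.

### The condition $p>1$

We need only consider $\Theta=-I$. Since $\mathcal M(E,E)\le1$, a bound with $p\le1$ would imply
$$\int\mathcal M(E,E)\le\int\mathcal M(E,E)^p\lesssim|E|. \tag{13}$$
We show that this fails.

Fix $J$. For a large integer $L$, put $\lambda_j=L^{3^j}$ for $1\le j\le J$. Write $\langle a\rangle=\operatorname{dist}(a,\mathbb Z)$, and define
$$E=\{|u|\le3:\langle\lambda_j|u|^2\rangle\le\tfrac14\text{ for all }j\},$$
$$X_j=\Big\{1\le|x|\le2:\ \langle\lambda_i|x|^2\rangle\le\tfrac14-\tfrac1{8J}\text{ for }i<j,\quad\langle\lambda_j|x|^2\rangle>\tfrac14\Big\}.$$
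The sets $X_j$ are disjoint.

We use the following consequence of Weyl's criterion and the Riemann–Lebesgue lemma. Let $s$ have a fixed absolutely continuous distribution. If $m_1$ and all the ratios $m_{i+1}/m_i$ tend to infinity, then the finite vector $(c_i+m_is)_i$ becomes equidistributed modulo $1$, uniformly in the shifts $c_i$. In particular, for large $L$,
$$|E|\approx2^{-J},\qquad|X_j|\approx2^{-j},$$
with constants independent of $J$.

For $x\in X_j$, choose $t\in[\lambda_j^{-1/2},2\lambda_j^{-1/2}]$ with $2\lambda_j(|x|^2+t^2)\in\mathbb Z$. For $i<j$, we have $\lambda_it\to0$ as $L\to\infty$. So for large $L$, both points $x\pm ty$ satisfy the $i$th condition defining $E$, for every $y$.

For $i\ge j$, we have
$$\lambda_i|x+ty|^2+\lambda_i|x-ty|^2\in\mathbb Z,$$
so the $i$th conditions for the two points are equivalent. Apply equidistribution with $s=y\cdot x/|x|$ and the frequencies $2t|x|\lambda_i$, $j\le i\le J$. It shows that
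$$\mathcal M(E,E)(x)\gtrsim2^{j-J}$$
uniformly on $X_j$, for large $L$. Summing over $j$ gives
$$\int\mathcal M(E,E)\gtrsim J2^{-J}\approx J|E|.$$
Since $J$ is arbitrary, this contradicts (13) and completes the proof of Theorem 1. ∎
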